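\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clY}{\mathcal{Y}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\w}{\mathrm{w}_{2,h}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Invariance of the Bai--Swaminathan count]{A short proof of the invariance of the Bai--Swaminathan count of embedded curves}
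\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai and Swaminathan corrected the signed count of embedded pseudo-holomorphic curves in twice a primitive class of a symplectic Calabi--Yau $3$-fold so as to obtain an integer invariant in every genus. We give a short proof of their theorem. When the normal directions are magnified, a curve close to a double cover becomes an embedded curve in a normal bundle, and the ordinary deformation theory of embedded curves then describes every end of the moduli space. The proof uses no gluing, no Kuranishi maps and no stratification of the failure of super-rigidity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a closed symplectic $6$-manifold with $c_1=0$, and almost complex structures on $X$ are compatible with $\omega$. Embedded pseudo-holomorphic curves in $X$ have index zero, so one may try to count them with signs, as Taubes did in dimension $4$ \cite{Tau}. In a primitive class this gives an invariant \cite{Zin,DW2}. In a class $2A$ it does not, because a curve can collapse onto a double cover and disappear as $J$ moves. Bai and Swaminathan \cite{BS} found correction terms which restore invariance. The purpose of this paper is to give a short proof of their theorem.

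\subsection{Statement of the main theorem}

A \emph{$J$-curve} will mean a closed, connected, embedded $J$-holomorphic curve. Linearizing the Cauchy--Riemann equation at a $J$-curve $C\subset X$ gives a real Cauchy--Riemann operator $D^N_{C,J}$ of index $0$ on its normal bundle. When this operator is invertible it has a sign $\sgn(C)=\pm1$, recalled in \S\ref{sec:operators}.

\begin{Definition}[Super-rigidity]
An almost complex structure $J$ is \emph{super-rigid} if the simple $J$-holomorphic maps with smooth connected domain are embeddings, any two of them have equal or disjoint images, and $\varphi^*D^N_{C,J}$ is injective for every $J$-curve $C$ and every non-constant holomorphic stable map $\varphi$ to $C$.
\end{Definition}

Such structures exist by a theorem of Wendl \cite{Wen}. We take homology classes in $H_2(X,\bZ)$ modulo torsion, and call $A$ \emph{primitive} if it is indivisible and $\omega(A)>0$. The correction terms are integer weights $\w(D)$. Such a weight counts, along a path from a complex linear operator to $D$, the double covers of genus $h$ which acquire an anti-invariant solution; see Definition \ref{def:w}.

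\begin{Theorem}[{\cite[Theorem 1.6]{BS}}]\label{thm:main}
Let $A$ be primitive and let $h\ge0$. For super-rigid $J$, put
\begin{equation}\label{eq:Gr}
\Gr_{2A,h}(X,\omega,J)=\sum_{C'}\sgn(C')+\sum_{C}\sgn(C)\,\w(D^N_{C,J}),
\end{equation}
where $C'$ runs over the $J$-curves of class $2A$ and genus $h$, and $C$ over those of class $A$ and genus at most $h$. The weights are well defined, both sums are finite, and the total does not depend on $J$. It is therefore an invariant of $(X,\omega)$.
\end{Theorem}

\subsection{Ingredients of the proof}

Join two super-rigid structures by a generic path $\{J_t\}$. The curves of class $2A$ and genus $h$ form an oriented $1$-manifold $\clM$, and we must count its ends.

The first ingredient is a necessary condition for a bifurcation (Theorem \ref{thm:necessary}). Suppose that curves in $\clM$ collapse onto a curve $C$ of class $A$. We magnify the normal directions around a nearby curve of class $A$ and obtain in the limit a two-valued section $m\pm\sigma$. Its mean $m$ is a tangent vector to the moduli space of class $A$ curves, and a suitable choice of the nearby curve forces $\sigma\neq0$. This works even when $C$ is a birth-death point. The graph of $\sigma$ is embedded for a generic path, and the magnified curves then converge to it smoothly.

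The second ingredient is the converse (Theorem \ref{thm:bifurcation}). The almost complex structures magnified by $1/\epsilon$ extend smoothly to $\epsilon=0$, where the graph of $\sigma$ is a regular point of a moduli space of embedded curves. The implicit function theorem produces one end of $\clM$, parametrized by $\epsilon$. We never need to know how $t$ varies along this end, so no condition on higher Taylor coefficients arises.

The third ingredient is an elementary perturbation lemma (Lemma \ref{lem:divide}), which amounts to dividing by $\sigma$. It gives both transversality and embeddedness for the linear problem.

\subsection{Relations with other work}

The weights, the plan of following a generic path, and the use of generic embeddedness of two-valued sections to obtain compactness all come from \cite{BS}. The proof given there, which is the only earlier one we know, has four further components: Wendl's stratification theorem, a comparison of thickened moduli spaces of nodal maps based on gluing, a generic non-vanishing theorem for the Taylor series of an iterated Kuranishi map, and rank estimates for Petri maps. None of these, and no lemma of \cite{BS}, is used below. That paper also treats certain covers of higher degree and compares the genus $0$ count with Gopakumar--Vafa invariants. We do not reprove those additional results.

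Several of our tools are borrowed. Normal rescaling goes back to Taubes \cite{Tau} and is developed in \cite[Appendix B]{Wen} and \cite{DW1}. Perturbing the normal operator through the normal derivative of $J$ is as in \cite{Wen}. Lemma \ref{lem:one} is a smooth case of Allard's theorem \cite{All}; we prove it by White's blow-up argument \cite{Whi}, and its use for pseudo-holomorphic curves is due to Doan--Ionel--Walpuski \cite{DIW}. Moving the center of a blow-up to remove a Jacobi field is a device from minimal surface theory \cite{AA}. Parametrizing a bifurcating branch by its amplitude is the idea of Crandall--Rabinowitz \cite{CR}.

\subsection{Technical remarks}\label{sec:technical}

As usual, perturbations are drawn from a separable Banach space which embeds continuously and densely in the space of smooth perturbations vanishing over the boundary of the parameter space \cite{Flo}. A path $J_t$ is perturbed to $J_t\exp(Y_t)$, with $Y_t$ symmetric and antilinear. Our equations are Fredholm in the remaining variables, so it suffices to check surjectivity of a universal linearization using arbitrary smooth perturbations. The Sard--Smale theorem then makes countably many moduli spaces regular at once, for a residual subset of the Banach space. The word \emph{generic} refers to this subset.

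Besides elliptic regularity, we use the following standard results.
\begin{enumerate}[(S1)]
\item \emph{Gromov compactness} \cite{Hum}. Suppose $J_n\to J$ in $C^\infty_{\rm loc}$. A sequence of $J_n$-curves of fixed genus and bounded area, lying in a compact set, has a subsequence converging to a connected stable map of the same arithmetic genus. The images converge in the Hausdorff sense, and the area measures and homology classes converge.
\item \emph{Transversality for simple curves} (\cite[Chapter 3]{MS}, \cite[Appendix A]{IP}, \cite[\S2.4]{DW3}). The universal moduli spaces of simple curves in $X$ are regular. For a generic path and $0<t<1$, the simple $J_t$-holomorphic maps are embeddings with equal or disjoint images; the failure of this has codimension at least $2$.
\item \emph{Similarity principle} \cite[\S2.3]{MS}. A non-zero solution of a real linear Cauchy--Riemann equation on a connected Riemann surface has isolated zeros.
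\item \emph{Monotonicity} \cite[\S17]{Sim}. For closed surfaces $S$ with bounded mean curvature in a compact region of a Riemannian manifold, $e^{c\rho}\rho^{-2}\area(S\cap B_\rho(x))$ is non-decreasing in $\rho\le\rho_0$. Here $c,\rho_0$ depend only on that bound and on bounds for the ambient geometry. A properly immersed minimal surface through $0\in\bR^n$ with area at most $\pi R^2$ in every ball $B_R(0)$ is a plane.
\end{enumerate}

\subsection{Structure of the paper}

Section \ref{sec:generic} sets up the linear problem and chooses the path. Sections \ref{sec:necessary} and \ref{sec:bifurcation} describe the ends of $\clM$. Section \ref{sec:invariant} constructs the weights and proves Theorem \ref{thm:main}.

\subsection*{Conventions} Dimensions and indices are real unless stated otherwise. The symbol $\#$ denotes a signed count. Numbered statements of \cite{BS} refer to the arXiv version.

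\section{Double covers and generic families}\label{sec:generic}

\subsection{Cauchy--Riemann operators and double covers}\label{sec:operators}

Let $P$ be a real Fredholm operator between complex Banach spaces whose antilinear part is compact. The straight line from $P$ to its complex linear part orients $\det P$. In particular, an invertible $P$ has a sign $\sgn P$. If $P$ has index $0$ and $(\lambda,\xi)\mapsto E\lambda+P\xi$ is surjective, where $\lambda\in\bR^k$, then the kernel of the latter map is oriented. This orientation is continuous in $(E,P)$, and for invertible $P$ the projection of the kernel to $\bR^k$ has sign $\sgn P$. We orient all parametrized moduli spaces by this rule.

Now let $(C,j)$ be a closed connected Riemann surface of genus $g$, let $\pi:N\to C$ be a complex vector bundle of rank $2$ and degree $2g-2$, and let $D$ be a real Cauchy--Riemann operator on $N$. A \emph{double cover} is a holomorphic map $\varphi:\Sigma\to C$ of degree $2$, where $\Sigma$ is smooth and is either connected or equal to $C\sqcup C$. Let $\iota$ be its deck involution and $r$ the number of branch points. The branch points serve as local coordinates on the space $H$ of such covers, which is a complex manifold of complex dimension $r$. Splitting sections into even and odd parts under $\iota$ gives $\varphi^*D=D^+_\varphi\oplus D^-_\varphi$.

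\begin{Lemma}\label{lem:even}
Pullback identifies the kernel and cokernel of $D$ with those of $D^+_\varphi$. If $D$ is invertible, then $\sgn D^+_\varphi=\sgn D$. The index of $D^-_\varphi$ is $-2r$.
\end{Lemma}

\begin{proof}
An even solution of $(\varphi^*D)s=\varphi^*\eta$, with $\eta$ smooth, descends to a continuous section on $C$. By removal of singularities, this is a smooth solution of $Ds=\eta$. So pullback is bijective on kernels and injective on cokernels. Both indices are $0$, as one sees by deforming $D$ to a complex linear operator, for which $H^*(\Sigma,\varphi^*N)^+=H^*(C,N)$. Hence pullback is bijective on cokernels too. It thus identifies the determinant lines throughout the deformation, and preserves the complex orientations at its end. The last claim follows from the Riemann--Roch and Riemann--Hurwitz formulas.
\end{proof}

For $k\in\Omega^{0,1}(C,N)$, define an almost complex structure on the total space of $N$ as follows. In a local trivialization with fiber coordinate $v$, write $D=\delbar+\alpha$ and put
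\begin{equation}\label{eq:JD}
J_{D,k}=\begin{pmatrix} j&0\\ -2(\alpha v+k)\circ j& i\end{pmatrix},\qquad J_D=J_{D,0}.
\end{equation}
A map from a Riemann surface to $N$ is a pair $(\varphi,s)$, where $\varphi$ is a map to $C$ and $s$ is a section of $\varphi^*N$. We call it the \emph{graph} of $s$. It is $J_{D,k}$-holomorphic exactly when
\begin{equation}\label{eq:graph}
\varphi\text{ is holomorphic}\qquad\text{and}\qquad(\varphi^*D)s+\varphi^*k=0.
\end{equation}

An \emph{odd solution} of $D$ is a double cover $\varphi$ together with a non-zero $\sigma\in\ker D^-_\varphi$. We call it \emph{connected} if $\Sigma$ is connected. Since $\sigma\circ\iota=-\sigma$, the section $\sigma$ vanishes at the ramification points. Its graph is embedded if and only if it has no other zeros and $\partial\sigma\ne0$ at each ramification point. The odd solutions on $C\sqcup C$ are the pairs $(\kappa,-\kappa)$ with $0\neq\kappa\in\ker D$.

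\subsection{Good families of operators}

Let $(C_b,N_b,D_b)_{b\in B}$ be a smooth family of such data, with $\dim B\le2$. Near an odd solution $(b,\varphi,\sigma)$, trivialize the family of covers and bundles compatibly with $\iota$. The equation $D^-_{b,\varphi}\sigma=0$ has linearization
\begin{equation}\label{eq:L}
L(\dot b,\dot\varphi,\xi)=D^-_{b,\varphi}\xi+\big(\partial_{(\dot b,\dot\varphi)}D^-\big)\sigma,
\end{equation}
where $\dot b\in T_bB$, $\dot\varphi\in T_\varphi H$ and $\xi$ is odd. By Lemma \ref{lem:even}, its index is $\dim B$.

\begin{Definition}[Good families]
The family is \emph{good} if it and its restriction to $\partial B$ satisfy the following conditions.
\begin{enumerate}[(G1)]
\item $L$ is surjective at every connected odd solution.
\item Every odd solution, connected or not, has embedded graph.
\end{enumerate}
A single operator is \emph{$2$-rigid} if it is good as a family over a point. Equivalently, it has no connected odd solution, and non-zero elements of its kernel have no zeros.
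\end{Definition}

For a good family over an oriented base, let $\widetilde Z_h(B)$ be the space of isomorphism classes of connected odd solutions $(b,\varphi,\sigma)$ of genus $h$. The deck involution identifies $\sigma$ with $-\sigma$. It acts freely and complex linearly, so $\widetilde Z_h(B)$ is an oriented manifold of dimension $\dim B$. Scaling $\sigma$ is a free action, and
\[
Z_h(B)=\widetilde Z_h(B)/\bR_{>0}
\]
is a manifold of dimension $\dim B-1$. We orient it by placing the direction $-\sigma$ first. Thus, if $\dim B=1$, a point $z\in Z_h(B)$ is a ray in $\widetilde Z_h(B)$, and $\sgn(z)=+1$ means that the ray is oriented towards $\sigma=0$.

\begin{Lemma}[Division]\label{lem:divide}
Let $(\varphi,\sigma)$ be an odd solution of $D$, let $x\in\Sigma$, and let $\eta$ be a smooth odd $(0,1)$-form with values in $\varphi^*N$. There are an odd section $\xi$ and a form $\alpha\in\Omega^{0,1}(C,\End_\bC N)$ such that
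\[
D^-_\varphi\xi+(\varphi^*\alpha)\sigma=\eta.
\]
Moreover, one can prescribe $\partial\xi(x)$ if $x$ is a ramification point, and $\xi(x)$ otherwise.
\end{Lemma}

\begin{proof}
On a small disc in $\Sigma$, the equation $(\varphi^*D)\xi=\eta$ can be solved with $\xi$ and $\partial\xi$ prescribed at the center. Indeed, for $p>2$ the map $\xi\mapsto(\delbar\xi,\xi(0),\partial\xi(0))$ from $W^{2,p}$ to $W^{1,p}\oplus\bC^2\oplus\bC^2$ is surjective on the unit disc, and dilating a small disc makes $\varphi^*D$ arbitrarily close to $\delbar$.

The set $F=\sigma^{-1}(0)\cup\{x,\iota x\}$ is finite by (S3), and it contains the ramification points. Solve the equation near one point of each $\iota$-orbit in $F$. Extend the solution oddly if the orbit has two points, and take its odd part if the orbit has one. Cutting off gives an odd section $\xi$ with the prescribed value or derivative, such that $\eta'=\eta-D^-_\varphi\xi$ vanishes near $F$. Using a Hermitian metric on $N$, linear in the first slot, form
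\[
\eta'\otimes\frac{\langle\,\cdot\,,\sigma\rangle}{|\sigma|^2}.
\]
This is smooth and even, and it vanishes near the ramification points. It therefore descends to the required $\alpha$.
\end{proof}

\begin{Lemma}\label{lem:good}
Let $B$ be compact with $\dim B\le2$. A family over $B$ which is good on $\partial B$ becomes good after adding a generic complex linear term of order zero that vanishes on $\partial B$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:divide}, the universal space of odd solutions over the interior of $B$ is regular, which gives (G1). It remains regular if we add a non-ramification point $x$ and the equation $\sigma(x)=0$, or a ramification point $x$ and the equation $\partial\sigma(x)=0$. For a generic perturbation, the resulting spaces have dimensions $\dim B+2-4$ and $\dim B-4$. These numbers are at most $0$, while $\bR_{>0}$ acts freely on both spaces. Hence they are empty, which is (G2).
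\end{proof}

\subsection{The choice of path}

Fix $A$ and $h$ as in Theorem \ref{thm:main}, and super-rigid structures $J_0,J_1$. For a path $\{J_t\}_{t\in[0,1]}$ between them, define
\begin{align*}
\clB&=\{(t,C): C\text{ is a $J_t$-curve of class $A$ and genus}\le h\},\\
\clM&=\{(t,C'): C'\text{ is a $J_t$-curve of class $2A$ and genus }h\},
\end{align*}
with the topology of smooth convergence. For $b\in\clB$ we write $t(b)$, $C_b$, $N_b$ and $D_b$ for the time, the curve, its normal bundle and its normal operator.

\begin{Lemma}\label{lem:path}
A generic path has the following properties.
\begin{enumerate}[\normalfont(P1)]
\item For each $t$, the simple $J_t$-holomorphic maps are embeddings with equal or disjoint images.
\item $\clB$ and $\clM$ are regular, hence oriented $1$-manifolds with boundary over $t=0,1$.
\item The family $\{D_b\}_{b\in\clB}$ is good.
\item If $D_b$ has a connected odd solution, then $D_b$ is invertible.
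\end{enumerate}
\end{Lemma}

\begin{proof}
Over $t=0,1$, everything follows from super-rigidity. Over the interior, (P1) and (P2) are (S2).

Let $b=(t,C)$ with $0<t<1$, and let $\alpha\in\Omega^{0,1}(C,\End_\bR N_b)$. Use the metric $\omega(\cdot,J_t\cdot)$ to split $TX|_C=TC\oplus N_b$. For $v\in N_b$, the map $y_v=-2(\alpha v)\circ j:TC\to N_b$ is antilinear. So $y_v+y_v^*$ is symmetric and antilinear, that is, tangent to the space of compatible structures. Choose a variation of $J_t$ which vanishes along $C$ and has derivative $y_v+y_v^*$ in each normal direction $v$. It leaves the equation for $C$ unaffected and changes $D_b$ by $\frac12y_v\circ j=\alpha v$. Thus every $\alpha$ is available as a perturbation in the universal moduli space of curves, and the proof of Lemma \ref{lem:good} gives (P3).

For (P4), consider the universal space of tuples $(b,\varphi,\sigma,\kappa)$, where $(\varphi,\sigma)$ is a connected odd solution of $D_b$ and $0\ne\kappa\in\ker D_b$. The sections $\sigma$ and $\varphi^*\kappa$ are linearly independent over $\bR$ at some point. Otherwise $\sigma=f\varphi^*\kappa$ off a finite set, with $f$ real. The Leibniz rule would give $\delbar f=0$, so $f$ would be constant, contradicting the parity of $\sigma$.

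Choose a small open set $U\subset C$ over which they are independent. There is a real linear $\alpha$ supported in $U$ for which $(\varphi^*\alpha)\sigma=0$ and $\alpha\kappa$ is any given form compactly supported in $U$. Such forms span $\coker D_b$, by (S3) applied to the adjoint. Together with Lemma \ref{lem:divide}, this shows that the universal space is regular. For a generic path, the tuples therefore form a manifold of dimension $\dim\clB=1$. Scaling $\sigma$ and $\kappa$ is a free action of $\bR_{>0}^2$ on it, so it is empty.
\end{proof}

We fix such a path for the rest of the paper. Where $D_b$ is invertible, $t$ is a local coordinate on $\clB$, and $\clB$ is oriented by $\sgn(C_b)\,dt$. The same rule holds for $\clM$.

\section{A necessary condition for bifurcations}\label{sec:necessary}

Fix a Riemannian metric on $X$. Identify $N_b$ with the orthogonal complement of $TC_b$, and let $e_b$ be the normal exponential map. Near any point of $\clB$, we identify the bundles $N_b\to C_b$ with a fixed complex vector bundle, smoothly in $b$.

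\begin{Theorem}[Necessary condition]\label{thm:necessary}
The manifold $\clB$ is compact. Let $(t_n,C'_n)$ be a sequence in $\clM$ with no convergent subsequence. After passing to a subsequence, there are $(b_0,\varphi,\sigma)\in\widetilde Z_h(\clB)$, points $b_n\to b_0$ with $t(b_n)=t_n$, and positive numbers $\epsilon_n\to0$, such that $\epsilon_n^{-1}e_{b_n}^{-1}(C'_n)$ converges smoothly to the graph of $\sigma$.
\end{Theorem}

The proof rests on two lemmas about limits of embedded curves.

\subsection{Limits of multiplicity one}

\begin{Lemma}\label{lem:one}
Let $S_n$ be $J_n$-curves converging as in {\normalfont(S1)}. Suppose that the limit has exactly one non-constant component, and that the normalization of this component is embedded, with image $S$. Then $S_n\to S$ smoothly. In particular, $S_n$ and $S$ have the same genus.
\end{Lemma}

\begin{proof}
Choose convergent Hermitian metrics for the $J_n$. The second fundamental form of a $J$-curve satisfies $\II(e,Je')=J\,\II(e,e')+O(|\nabla J|)$ for unit tangent vectors. Hence $\II(Je,Je)=-\II(e,e)+O(|\nabla J|)$, and the $S_n$ have uniformly bounded mean curvature.

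Suppose that $\lambda_n=\max_{S_n}|\II|$ tends to infinity along a subsequence, and is attained at points $x_n\to x\in S$. For $R>0$ and small $\rho>0$, (S4) and the convergence of area measures give
\[
\limsup_{n}\,(\lambda_n/R)^2\area\big(S_n\cap B_{R/\lambda_n}(x_n)\big)\le e^{c\rho}\rho^{-2}\area\big(S\cap\overline{B_\rho(x)}\big).
\]
The right side tends to $\pi$ as $\rho\to0$. Now magnify by $\lambda_n$ around $x_n$. The magnified curves have $|\II|\le1$, so they are locally graphs of uniform size, with all derivatives bounded by elliptic regularity. A subsequence converges smoothly to a properly immersed holomorphic curve in $\bC^3$ with $|\II|=1$ at the origin and area at most $\pi R^2$ in every $B_R(0)$. By (S4) this curve is a plane, which is a contradiction.

So $|\II|$ is uniformly bounded. The same graph estimates and Hausdorff convergence show that the nearest point projection $S_n\to S$ is a covering for large $n$, with local inverses tending smoothly to the inclusion of $S$. It has one sheet because the areas converge.
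\end{proof}

\subsection{Limits in the normal bundle}

\begin{Lemma}\label{lem:two}
Let $(C,N,D)$ be as in \S\ref{sec:operators}, and assume that every odd solution of $D$ has embedded graph. Let $J_n\to J_{D,k}$ in $C^\infty_{\rm loc}$, and let $S_n$ be $J_n$-curves of genus $h$ and class $2[C]$ in a fixed compact subset of $N$. Then a subsequence converges in the Hausdorff sense to the graph of $\varphi^*m+\sigma$, where $\varphi:\Sigma\to C$ is a double cover and
\[
Dm+k=0,\qquad\sigma\in\ker D^-_\varphi.
\]
If $\sigma\neq0$, then $\Sigma$ is connected of genus $h$ and the convergence is smooth.
\end{Lemma}

\begin{proof}
Let $\omega_C$ be an area form on $C$, and let $\lambda$ be a $1$-form on $N$ whose differential is positive on complex lines in the fibers. For large $c$, the closed form $c\,\pi^*\omega_C+d\lambda$ tames $J_{D,k}$ on a given compact set, and so it tames $J_n$ there for large $n$. The areas of the $S_n$ are therefore bounded, and (S1) applies.

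The projection $\pi$ is $J_{D,k}$-holomorphic and its fibers contain no closed curves. So each non-constant component of the limit has positive degree over $C$. The normalizations of these components together form a double cover $\varphi:\Sigma\to C$, mapped to $N$ as the graph of a solution $s$ of \eqref{eq:graph}. The odd part $\sigma$ of $s$ lies in $\ker D^-_\varphi$. As in Lemma \ref{lem:even}, the even part is $\varphi^*m$ for a smooth solution of $Dm+k=0$.

If $\sigma\ne0$, its graph is embedded, and so is the translate of this graph by $m$. The image of a Gromov limit is connected, so $\Sigma$ is connected. Now apply Lemma \ref{lem:one}.
\end{proof}

\subsection{Rescaling}

For $b\in\clB$ and $\epsilon\neq0$, let $J_{b,\tau,\epsilon}$ be the pullback of $J_{t(b)+\epsilon\tau}$ under $v\mapsto e_b(\epsilon v)$. In a local trivialization of $N_b$ with coordinates $(z,v)$, write $e_b^*J_t$ as a block matrix $(J^{pq})$. Then
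\begin{equation}\label{eq:rescale}
J_{b,\tau,\epsilon}(z,v)=\begin{pmatrix}J^{11}&\epsilon J^{12}\\ \epsilon^{-1}J^{21}&J^{22}\end{pmatrix}\big(t(b)+\epsilon\tau,\;z,\;\epsilon v\big).
\end{equation}
Since $C_b$ is holomorphic, $J^{21}(t(b),z,0)=0$. Hence \eqref{eq:rescale} extends smoothly in all variables to $\epsilon=0$, where its lower left entry is $(\partial_vJ^{21})v+\tau\,\partial_tJ^{21}$.

The graph of a section $s$ of $N_b$ is $e_b^*J_t$-holomorphic when $J^{21}+J^{22}ds=ds\,(J^{11}+J^{12}ds)$. Linearize at $(t,s)=(t(b),0)$ and compose on the right with $\frac12j$. This gives the equation $D_bs+\tau K_b=0$, where
\[
D_bs=\delbar s+\tfrac12\big((\partial_vJ^{21})s\big)\circ j,\qquad K_b=\tfrac12(\partial_tJ^{21})\circ j.
\]
Comparing with \eqref{eq:JD}, we obtain
\begin{equation}\label{eq:limit}
J_{b,\tau,0}=J_{D_b,\tau K_b},\qquad T_b\clB=\{(\tau,m):D_bm+\tau K_b=0\}.
\end{equation}

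\subsection{Proof of Theorem \ref{thm:necessary}}

Take a sequence in $\clB$ or $\clM$, and pass to a Gromov limit at a time $t_0$. By (P1), its image is a single $J_{t_0}$-curve $C$ of genus at most $h$, covered with some degree $d$. If $d=1$, Lemma \ref{lem:one} gives smooth convergence. Since $A$ is primitive, this proves that $\clB$ is compact. It also shows that for our divergent sequence in $\clM$ we have $d=2$ and $b_0=(t_0,C)\in\clB$.

Let $b_n\to b_0$ be a sequence in $\clB$, to be chosen below. Put
\[
\epsilon_n=|t_n-t(b_n)|+\max_{e_{b_n}^{-1}(C'_n)}|v|,\qquad \tau_n=\frac{t_n-t(b_n)}{\epsilon_n},\qquad S_n=\epsilon_n^{-1}e_{b_n}^{-1}(C'_n).
\]
Then $0<\epsilon_n\to0$, and $S_n$ is a $J_{b_n,\tau_n,\epsilon_n}$-curve. We may assume that $\tau_n\to\tau$. By (P3), \eqref{eq:limit} and Lemma \ref{lem:two}, a subsequence of $S_n$ converges to the graph of $\varphi^*m+\sigma$, where
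\begin{equation}\label{eq:normalized}
(\tau,m)\in T_{b_0}\clB,\qquad|\tau|+\max|\varphi^*m+\sigma|=1.
\end{equation}

\emph{Case 1: $D_{b_0}$ is invertible.} Choose $b_n$ with $t(b_n)=t_n$. Then $\tau=0$, so $m=0$, and \eqref{eq:normalized} gives $\sigma\neq0$. The last assertion of Lemma \ref{lem:two} completes the proof in this case.

\emph{Case 2: $D_{b_0}$ is not invertible.} We show that this cannot occur. Here $b_0$ is an interior point of $\clB$, and $T_{b_0}\clB$ is spanned by $(0,\kappa)$ for some $\kappa\in\ker D_{b_0}$. By (G2), $\kappa$ has no zeros. So the curves $C_b$, for $b$ near $b_0$, are disjoint and sweep out an embedded $3$-manifold $V\subset X$, whose tangent bundle along $C$ is $TC\oplus\bR\kappa$.

Pick any $x_n\in C'_n$, and let $C_{b_n}$ be the curve containing the point of $V$ nearest to $x_n$. Then $b_n\to b_0$, and $e_{b_n}^{-1}(x_n)$ is orthogonal to $V$. The limit graph therefore contains a vector orthogonal to $\kappa$. By \eqref{eq:normalized}, we have $\tau=0$ and $m=c\kappa$ for some $c\in\bR$. If $\sigma$ were zero, orthogonality would give $c=0$, contradicting \eqref{eq:normalized}. So $\sigma\neq0$, and it is a connected odd solution by Lemma \ref{lem:two}. This contradicts (P4). \qed

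\section{Bifurcation analysis}\label{sec:bifurcation}

Fix $z=[b_0,\varphi,\sigma]\in Z_h(\clB)$, with $b_0=(t_0,C)$. Then $0<t_0<1$, and $D_{b_0}$ is invertible by (P4). We parametrize $\clB$ near $b_0$ by $t$, identify the normal bundles with $N=N_{b_0}$, and write $e_t$, $D_t$ and $J_{t,\epsilon}=J_{b(t),0,\epsilon}$. Let $S_0\subset N$ be the graph of $\sigma$. It is a $J_{t_0,0}$-curve by (G2).

\begin{Theorem}[The end associated with $z$]\label{thm:bifurcation}
For small $\delta>0$, there is an embedded arc
\[
\gamma_z:(0,\delta]\to\clM,\qquad\gamma_z(\epsilon)=\big(t_\epsilon,\,e_{t_\epsilon}(\epsilon S_\epsilon)\big),
\]
with $(t_\epsilon,S_\epsilon)\to(t_0,S_0)$ smoothly as $\epsilon\to0$, which has the following properties.
\begin{enumerate}[\normalfont(i)]
\item A sequence as in the conclusion of Theorem \ref{thm:necessary}, whose limit represents $z$, is eventually of the form $\gamma_z(\epsilon'_n)$ with $\epsilon_n'\to0$.
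\item The orientation of $\clM$ points towards $\epsilon=0$ if and only if $\sgn(z)=+1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\clY$ be the moduli space of triples $(t,\epsilon,S)$ near $(t_0,0,S_0)$, where $S$ is a $J_{t,\epsilon}$-curve in $N$. Let $\clY_\epsilon$ be its slice at a fixed $\epsilon$.

\emph{Step 1: the slice $\clY_0$.} We linearize at the parametrization $u=(\varphi,\sigma):\Sigma\to N$, allowing the complex structure of $\Sigma$ to vary and working modulo its infinitesimal automorphisms. Since $u$ is an embedding, this gives the same tangent space, cokernel and orientation as the normal operator of $S_0$. By \eqref{eq:graph}, the linearization is triangular with respect to
\[
0\to\varphi^*N\to u^*TN\to\varphi^*TC\to0.
\]
The quotient block linearizes the equation for $\varphi$. At fixed $t$, it is complex linear with kernel $T_\varphi H$. It is surjective because the cokernel of $d\varphi:T\Sigma\to\varphi^*TC$ is supported at finitely many points. We may therefore eliminate this block, keeping $T_\varphi H$ as a space of variables, without changing the cokernel or the orientation.

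What remains is the linearization of $(\varphi^*D_t)s=0$ in $(t,\varphi,s)$. As $\sigma$ is odd, this is $D^+_\varphi\oplus L$, with $L$ as in \eqref{eq:L}. It is surjective by Lemma \ref{lem:even} and (G1). Hence $\clY_0$ is regular at $(t_0,S_0)$, and its tangent line $\ker L$ is the direction of scaling $S_0$. Its orientation is $\sgn D^+_\varphi=\sgn(C)$ times the orientation of $\ker L$ determined by $dt$. Since $\clB$ is oriented by $\sgn(C)\,dt$, this is the orientation of $\widetilde Z_h(\clB)$. Thus $\clY_0$ is oriented towards smaller scales exactly when $\sgn(z)=+1$.

\emph{Step 2: the arc.} Measure the size of a surface $S\subset N$ by
\[
\rho(S)=\Big(\int_S|v|^2\,\pi^*\omega_C\Big)^{1/2},
\]
using a fixed norm on $N$ and an area form $\omega_C$ for which $\rho(S_0)=1$. This function is smooth near the positive multiples of $S_0$, and $\rho(\lambda S)=\lambda\rho(S)$ for $\lambda>0$. By Step 1 and the implicit function theorem, $\clY$ is a surface with local coordinates $(\epsilon,\rho)$. Let $(t_\epsilon,\epsilon,S_\epsilon)$ be its point with coordinates $(\epsilon,1)$. This defines $\gamma_z$. The function $\hat\rho(t,C')=\rho(e_t^{-1}C')$ satisfies $\hat\rho(\gamma_z(\epsilon))=\epsilon$, so $\gamma_z$ is an embedded arc with coordinate $\hat\rho$.

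For a sequence as in (i), put $\epsilon'_n=\hat\rho(t_n,C'_n)$. Then $\epsilon'_n\to0$, and the curves $(\epsilon'_n)^{-1}e_{t_n}^{-1}(C'_n)$ have $\rho=1$ and converge smoothly to $S_0$. For large $n$ they therefore give the point of $\clY$ with coordinates $(\epsilon'_n,1)$. This proves (i).

\emph{Step 3: the orientation.} By Step 1 and continuity, the slices $\clY_\epsilon$ are oriented by $-\sgn(z)\,d\rho$ for small $\epsilon$. For fixed $\epsilon>0$, the map $(t,S)\mapsto(t,e_t(\epsilon S))$ identifies $\clY_\epsilon$ with an open subset of $\clM$. It preserves orientations, because it is induced by a family of isomorphisms of almost complex manifolds over the $t$-axis. It also pulls $\hat\rho$ back to $\epsilon\rho$. So $\clM$ is oriented by $-\sgn(z)\,d\hat\rho$ along $\gamma_z$, which is (ii).
\end{proof}

\section{The invariant}\label{sec:invariant}

\subsection{Linear wall crossing}

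\begin{Lemma}\label{lem:compact}
For a good family over a compact base $B$, the manifold $Z_h(B)$ is compact.
\end{Lemma}

\begin{proof}
Represent a sequence in $Z_h(B)$ by $(b_n,\varphi_n,\sigma_n)$ with $\max|\sigma_n|=1$, and assume that $b_n\to b$. Apply Lemma \ref{lem:two}, with $k=0$, to the graphs of the $\sigma_n$, which are embedded by (G2). The limit is invariant under $v\mapsto-v$, so $m=0$. It contains a unit vector, so $\sigma\ne0$. Hence the graphs converge smoothly to the graph of a connected odd solution of genus $h$. The covers and the sections then converge as well.
\end{proof}

Fix a bundle $N$ over an oriented surface as in \S\ref{sec:operators}. In paths of operators on $N$, the complex structure $j$ is allowed to vary. The space of pairs $(j,D)$ is contractible, and so is the subspace where $D$ is complex linear. By Lemma \ref{lem:good}, complex linear $2$-rigid operators exist, and any two $2$-rigid operators are joined by a good path.

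\begin{Definition}[The weight]\label{def:w}
Let $D$ be $2$-rigid. Choose a good path, parametrized by $[0,1]$, from a complex linear $2$-rigid operator to $D$, and set
\[
\w(D)=\#Z_h([0,1]).
\]
\end{Definition}

\begin{Lemma}\label{lem:w}
The integer $\w(D)$ is independent of the choices. For any good path from $D$ to $D'$, parametrized by an interval $I$, we have
\begin{equation}\label{eq:jump}
\#Z_h(I)=\w(D')-\w(D).
\end{equation}
\end{Lemma}

\begin{proof}
A good loop bounds a good disc, by contractibility and Lemma \ref{lem:good}. By Lemma \ref{lem:compact}, $Z_h$ of the loop then bounds a compact oriented $1$-manifold, so its signed count is zero.

By Lemma \ref{lem:good} again, two complex linear $2$-rigid operators are joined by a good path of complex linear operators. For this path $Z_h$ is empty: it is discrete, whereas any solution $\sigma$ would give the non-constant family $e^{i\theta}\sigma$. Both claims now follow by concatenating paths into loops. The corners can be smoothed by reparametrization, since there are no connected odd solutions at them.
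\end{proof}

The weight depends only on the isomorphism class of $(C,N,D)$. It is defined for the normal operators of a super-rigid $J$, since these are $2$-rigid.

\begin{remark}[Comparison of definitions]
This is the weight of \cite[Definition 5.17]{BS}. Along a good path $\dim\ker D^-_\varphi\le1$, because $Z_h$ is discrete. Condition (G1) then says that the derivative
\begin{equation}\label{eq:BSsign}
\bR_t\oplus T_\varphi H\to\Hom(\ker D^-_\varphi,\coker D^-_\varphi)
\end{equation}
is an isomorphism at each crossing. So good paths are exactly the paths allowed in \cite[Definition 5.14]{BS}. There the complex linear endpoint is also taken to be invertible, which makes no difference by Lemma \ref{lem:w}. The weight in \cite{BS} increases at a crossing by the sign $\mu$ of \eqref{eq:BSsign}, with the target oriented by $\det D^-_\varphi$.\footnote{The path in \cite[Definition 5.17]{BS} is traversed from $D$ to the complex linear operator. The sign convention for the resulting fiber product is the one stated here; see claim (4) in \S5.2 and the computation in \S6.2 of that paper.}

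To see that $\mu=\sgn(z)$, write $L(\dot t,\dot\varphi,\xi)=\dot t\,\eta+P(\dot\varphi,\xi)$, and choose a real linear functional $\ell$ of $\xi$ with $\ell(\sigma)=1$. For $c>0$, the operator $P_c=P+c\,\ell(\cdot)\,\eta$ is invertible. The map $\bR\sigma\oplus T_\varphi H\to\coker D^-_\varphi$ which it induces is \eqref{eq:BSsign} evaluated on $\sigma$, with the first factor scaled by $c$. Hence $\sgn P_c=\mu$, and the kernel of $\dot t\,\eta+P_c$ is oriented by the vector $\mu\cdot(c,0,-\sigma)$. Letting $c\to0$ shows that $\ker L$ is oriented by $-\mu\sigma$, as required.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

The weights are well defined by Lemma \ref{lem:w}. Let $J_0,J_1$ be super-rigid, and use the path from Lemma \ref{lem:path}. Write $n_i$ and $W_i$ for the first and second sums in \eqref{eq:Gr} at $J=J_i$.

By Theorem \ref{thm:necessary}, $\clB$ is compact, so the sums $W_i$ are finite. By (P3) and Lemma \ref{lem:compact}, $Z_{h'}(\clB)$ is finite for every $h'$. Thus $D_b$ is $2$-rigid for all but countably many $b$. Cut $\clB$ into oriented intervals at finitely many $2$-rigid points, trivialize the family over each interval, and add up \eqref{eq:jump}. The contributions of the cuts cancel. A boundary point $(t,C)$ of $\clB$ has sign $\sgn(C)$ if $t=1$ and $-\sgn(C)$ if $t=0$. Therefore
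\begin{equation}\label{eq:W}
\#Z_h(\clB)=W_1-W_0.
\end{equation}

Next consider the finitely many arcs $\gamma_z$, for $z\in Z_h(\clB)$. For small $\delta$ they lie over $0<t<1$. They are also disjoint, because a sequence of points of $\gamma_z$ with $\epsilon\to0$ determines $b_0$ and the graph $S_0$ up to scale, and hence determines $z$. By Theorems \ref{thm:necessary} and \ref{thm:bifurcation}(i),
\[
\clM\setminus\bigcup_z\gamma_z\big((0,\delta)\big)
\]
is a compact oriented $1$-manifold. Its boundary consists of the curves over $t=0,1$, which are therefore finite in number, and of the points $\gamma_z(\delta)$. By Theorem \ref{thm:bifurcation}(ii), the point $\gamma_z(\delta)$ has boundary sign $\sgn(z)$. Hence
\begin{equation}\label{eq:n}
n_1-n_0+\#Z_h(\clB)=0.
\end{equation}
Equations \eqref{eq:W} and \eqref{eq:n} give $n_0+W_0=n_1+W_1$. Finally, a symplectomorphism carries super-rigid structures, curves, signs and weights to their counterparts, so this common value is an invariant of $(X,\omega)$. \qed

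\begin{thebibliography}{DIW}

\bibitem[All]{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[AA]{AA} W. K. Allard and F. J. Almgren, Jr., \emph{On the radial behavior of minimal surfaces and the uniqueness of their tangent cones}, Ann. of Math. (2) \textbf{113} (1981), 215--265.

\bibitem[BS]{BS} S. Bai and M. Swaminathan, \emph{Bifurcations of embedded curves and toward an extension of Taubes's Gromov invariant to Calabi--Yau $3$-folds}, Duke Math. J. \textbf{173} (2024), 2947--3057; arXiv:2106.01206.

\bibitem[CR]{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem[DIW]{DIW} A. Doan, E.-N. Ionel and T. Walpuski, \emph{The Gopakumar--Vafa finiteness conjecture}, arXiv:2103.08221.

\bibitem[DW1]{DW1} A. Doan and T. Walpuski, \emph{Castelnuovo's bound and rigidity in almost complex geometry}, Adv. Math. \textbf{379} (2021), 107550.

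\bibitem[DW2]{DW2} A. Doan and T. Walpuski, \emph{Counting embedded curves in symplectic $6$-manifolds}, Comment. Math. Helv. \textbf{98} (2023), 693--769.

\bibitem[DW3]{DW3} A. Doan and T. Walpuski, \emph{Equivariant Brill--Noether theory for elliptic operators and superrigidity of $J$-holomorphic maps}, Forum Math. Sigma \textbf{11} (2023), e3.

\bibitem[Flo]{Flo} A. Floer, \emph{The unregularized gradient flow of the symplectic action}, Comm. Pure Appl. Math. \textbf{41} (1988), 775--813.

\bibitem[Hum]{Hum} C. Hummel, \emph{Gromov's compactness theorem for pseudo-holomorphic curves}, Progr. Math. 151, Birkh\"auser, 1997.

\bibitem[IP]{IP} E.-N. Ionel and T. H. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. (2) \textbf{187} (2018), 1--64.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

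\bibitem[Sim]{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem[Tau]{Tau} C. H. Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension $4$}, J. Differential Geom. \textbf{44} (1996), 818--893.

\bibitem[Wen]{Wen} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. (2) \textbf{198} (2023), 93--230.

\bibitem[Whi]{Whi} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\bibitem[Zin]{Zin} A. Zinger, \emph{A comparison theorem for Gromov--Witten invariants in the symplectic category}, Adv. Math. \textbf{228} (2011), 535--574.

\end{thebibliography}

\end{document}
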